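\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\ld}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dv}{\operatorname{div}}
\def\pf{\noindent{\bf Proof.\quad}}
\def\endpf{\hfill$\Box$\medskip}
\newcommand{\step}[1]{\smallskip\noindent{\bf Step #1.}}

\begin{document}
\title{Nonuniqueness of suitable weak solutions of nematic liquid crystal flows from smooth data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In $\R^3$, and in every smooth bounded domain of revolution with the no-slip condition, we find smooth data for which the unforced nematic liquid crystal flow has two suitable weak solutions and uncountably many Leray--Hopf solutions. The flow blows up on a circle. One suitable solution loses the bubble. The other regains it at once and is a limit of classical solutions.
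\end{abstract}

\section{Introduction}

Let $\Omega$ be $\R^3$ or a smooth bounded domain of revolution about the $z$-axis. This paper concerns the system
\begin{equation}\label{lc}
\begin{cases}
u_t+u\cdot\nabla u-\Delta u+\nabla P=-\nabla\cdot\big(\nabla d\odot\nabla d-\frac12|\nabla d|^2\mathbb I_3\big),\\
\nabla\cdot u=0,\\
d_t+u\cdot\nabla d=\tau:=\Delta d+|\nabla d|^2d
\end{cases}
\end{equation}
for a velocity $u$, a pressure $P$ and a director $d$ with values in $\mathbb S^2$. Here $(\nabla d\odot\nabla d)_{ij}=\pa_id\cdot\pa_jd$. The system is Lin's reduction \cite{lin} of the Ericksen--Leslie model, with all physical constants equal to one. We impose
\begin{equation}\label{data}
(u,d)|_{t=0}=(u_0,d_0),\qquad (u,d)|_{\pa\Omega}=(0,d_0).
\end{equation}
Put $E=\frac12\int_\Omega(|u|^2+|\nabla d|^2)$. Classical solutions satisfy the following two relations with equality:
\begin{gather}
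E(t)+\int_s^t\!\!\int_\Omega\big(|\nabla u|^2+|\tau|^2\big)\le E(s),\qquad s<t,\label{ei}\\
\pa_t\frac{|u|^2+|\nabla d|^2}2+|\nabla u|^2+|\tau|^2\le\nabla\cdot\Big(\nabla\frac{|u|^2}2-\Big(\frac{|u|^2}2+P\Big)u+\nabla d\cdot d_t\Big).\label{lei}
\end{gather}
A \emph{weak solution} is a distributional solution of \eqref{lc} with the initial data \eqref{data}, such that $u$ and $\nabla d$ are weakly continuous in $L^2$, $u\in L^2_tH^1_0$, $d-d_0\in L^\infty_tH^1_0$ and $d_t,\tau\in L^2_{x,t}$. It is \emph{Leray--Hopf} if \eqref{ei} holds for $s=0$ and all $t$. It is \emph{suitable} if in addition $P\in L^2_{x,t}$ and \eqref{lei} holds in distributions.

In dimension two, global weak solutions with finitely many singular times exist \cite{llw} and are unique in their class \cite{lw10}. In dimension three, Lin--Wang \cite{lw16} obtained global weak solutions for directors in a hemisphere, and Huang \cite{huang} proved uniqueness when both $u$ and $\nabla d$ lie in a Serrin class. Singularities were constructed by Huang--Lin--Liu--Wang \cite{hllw} and, in the plane with a small coupling constant, by Lai--Lin--Wang--Wei--Zhou \cite{llwwz}.

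Our starting point is the work of Gong--Huang--Li \cite{ghl}, who found infinitely many weak solutions with the same smooth data in a cylinder. All their solutions have the velocity $(x,y,-2z)$, which crosses the boundary, and \eqref{ei} is not available for them. Taking $d$ constant, one also obtains nonuniqueness for \eqref{lc} from the recent constructions of nonunique Leray--Hopf solutions of the unforced Navier--Stokes equations \cite{hwy,hqsz,cijp}. There the initial velocity is singular.

More is known for the heat flow of harmonic maps. Coron \cite{coron} and, with the monotonicity formula, Li \cite{li} proved nonuniqueness from singular data. Reverse bubbling in the disk is due to Bertsch--Dal Passo--van der Hout \cite{bdh} and Topping \cite{top02}. D\'avila--del Pino--Wei \cite{dpw} constructed planar flows without symmetry that regain their bubble at the blowup time, and flows that create a bubble spontaneously. With Pesce \cite{dppw} they obtained blowup on a circle in dimension three. Radial planar examples solve \eqref{lc} in an infinite cylinder with $u=0$, because their elastic force is a gradient. A circle of bubbles, by contrast, exerts a line force on the fluid.

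We show that \eqref{lc} is not uniquely solvable from smooth data even among suitable solutions. Call data \emph{admissible} if $u_0$ and $\nabla d_0$ belong to every $H^k(\Omega)$, $|d_0|=1$, $\nabla\cdot u_0=0$, $u_0|_{\pa\Omega}=0$, and
\begin{equation}\label{axi}
u_0=u^r(r,z){\bf e}^r+u^3(r,z){\bf e}^3,\qquad d_0=d_0(r,z).
\end{equation}
As in \cite{dppw}, and unlike in \cite{ghl}, the director is invariant under rotations. All circles below are orbits of the rotation group.

\begin{theorem}\label{main1}
Let $(u_0,d_*)$ be admissible, and let $\nabla d_*\ne0$ on a circle in $\Omega$ of radius $r_p>0$. For every $\kappa>0$ there are admissible data $(u_0,d_0)$, with $d_0=d_*$ outside the $\kappa$-neighborhood of that circle and
$$\|\nabla(d_0-d_*)\|^2_{L^2}\le16\pi^2r_p+\kappa,$$
for which \eqref{lc}--\eqref{data} has two suitable weak solutions $(u^\pm,d^\pm)$ on an interval $[0,T_1]$. They agree up to a time $T\in(0,T_1)$, are smooth for $0<t\ne T$, and have the following properties.
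\begin{itemize}
\item[(i)] There is a circle $\Gamma$, of radius $r_\Gamma>0$, such that as $t\to T$ from either side
\begin{equation}\label{conc}
\tfrac12|\nabla d^+(t)|^2dx\rightharpoonup\tfrac12|\nabla d^+(T)|^2dx+4\pi\mathcal H^1|_\Gamma .
\end{equation}
The solution $(u^+,d^+)$ is a limit of classical solutions on $[0,T_1]$. It satisfies \eqref{lei} with equality, and \eqref{ei} with equality whenever $s,t\ne T$.
\item[(ii)] The solution $(u^-,d^-)$ satisfies \eqref{ei} for all $s<t$, and loses the energy $8\pi^2r_\Gamma$ at time $T$.
\item[(iii)] Both velocities lie in $L^\infty_tL^4_x$, and $u^+(t)\ne u^-(t)$ for small $t-T>0$.
\item[(iv)] The same data have uncountably many Leray--Hopf solutions on a common interval.
\end{itemize}
\end{theorem}

If the energy inequality is not required, as in \cite{ghl}, the data need not be modified at all.

\begin{theorem}\label{main2}
For all admissible data with nonconstant $d_0$, problem \eqref{lc}--\eqref{data} has uncountably many weak solutions on a common interval, each smooth for $t>0$.
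\end{theorem}

\begin{remark}\rm
If $\Omega$ meets the axis, as $\R^3$ and balls do, a small perturbation of $d_*$ allows $r_p$ to be arbitrarily small. The data of Theorem \ref{main1} are then dense among admissible data in the energy norm. They include data with $u_0=0$ and arbitrarily small energy.

We do not continue the solutions for all time, and we do not treat domains without symmetry. The solution $(u^+,d^+)$ violates \eqref{ei} for the single starting time $s=T$. Whether uniqueness from smooth data holds when \eqref{ei} is imposed for every $s$ remains open.
\end{remark}

We attach to $d_*$ a thin ring of bubbles, whose size and phase form a complex number $\zeta$. This number drifts in a direction determined by $d_*$, and a degree argument forces it to hit zero for some initial phase. Nearby phases miss zero, and their limit is $(u^+,d^+)$. That near misses select the reattached bubble was proposed, on formal and numerical grounds, by van den Berg--Williams \cite{bw}. The nonlocal law for $\zeta$ comes from \cite{bhk,dpw}, and the use of the antiholomorphic energy follows Topping \cite{top97}. Our task is to prove estimates for the coupled system that remain uniform however close $\zeta$ comes to zero.

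Section 2 introduces the ring and the a priori estimates. Section 3 controls the dissipation, and Section 4 determines the motion of $\zeta$. The theorems are proved in Section 5.

\section{Axisymmetric solutions with a thin ring}

We write $\|\cdot\|$ for the norm of $L^2(\Omega)$ and put $D=1+\|\nabla u\|^2+\|\tau\|^2$. We use the following standard local theory. It comes from the contraction principle, since the Stokes and heat semigroups map $\dv L^2$ to $L^4$, respectively $L^2$ to $W^{1,4}$, with norm $O(t^{-7/8})$.

\begin{lemma}\label{local}
Let $u_0\in L^2_\sigma\cap L^4$, $|d_0|=1$ and $d_0-d_*\in H^1_0\cap W^{1,4}$. Then \eqref{lc}--\eqref{data} has a unique solution continuous in these spaces, on an interval whose length depends only on $d_*$ and the norms of the data. It depends continuously on the data and satisfies \eqref{ei} with equality. It is smooth for $t>0$, with bounds depending only on the same quantities and on $t$. For admissible data, $D$ is continuous at $t=0$.
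\end{lemma}

By uniqueness, the form \eqref{axi} is preserved. We regard the solution as a function of $y=r+iz$, and denote the planar operators by $\Delta_y,\dv_y,\pa,\db$. With $\tau_0=\tau-d_r/r$ and $\hat u=u-{\bf e}^r/r$, the system reads
\begin{equation}\label{mer}
\begin{gathered}
u_t+u\cdot\nabla u-\Delta_yu-\frac{\pa_ru}r+\frac{u^r}{r^2}{\bf e}^r+\nabla P=-\tau\cdot\nabla d,\\
\dv_yu=-u^r/r,\qquad d_t+\hat u\cdot\nabla d=\tau_0 .
\end{gathered}
\end{equation}
Put $w=d_r+d\times d_z$ and $J=d\cdot(d_r\times d_z)$. Then
\begin{equation}\label{jac}
|\nabla d|^2=2J+|w|^2,\qquad J_t=\pa_r\big(d\cdot(d_t\times d_z)\big)+\pa_z\big(d\cdot(d_r\times d_t)\big).
\end{equation}
In the coordinate $f=(d_1+id_2)/(1+d_3)$ we have $|w|=4|\db f|/(1+|f|^2)$, and $\tau_0$ is represented by
\begin{equation}\label{tauf}
\Delta_yf-\frac{8\bar f\,\pa f\,\db f}{1+|f|^2}.
\end{equation}
Hence, away from the axis and where $|f|\le2$,
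\begin{equation}\label{feq}
f_t-\Delta_yf=N,\qquad |N|\le CQ,\qquad Q:=|\nabla d|(1+|u|+|w|).
\end{equation}

Fix a smooth nonincreasing function $\chi$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. A \emph{bubble} is a map $U=U_{a,b,\zeta}$ with coordinate $f_U=b+\zeta/(y-a)$, where $\zeta\ne0$ and $b$ is small. Put
$$\ld=|\zeta|,\qquad \omega=\frac{\ld}{\ld^2+|y-a|^2}.$$
Then $|\nabla U|\le C\omega$ and $\frac12\int|\nabla U|^2dy=4\pi$. Suppose $d$ is within a small absolute constant of a bubble on the disk $|y-a|\le4\ld$. The implicit function theorem gives a unique nearby bubble with
\begin{equation}\label{orth}
\int\chi(|y-a|/\ld)\,(d-U)\cdot\pa_jU\,dy=0,
\end{equation}
where $\pa_j$ runs over the six real parameters. By scaling, a variation $d'$ of $d$ produces variations of the parameters with
\begin{equation}\label{lip}
|a'|+|\zeta'|+\ld|b'|\le C\|d'\|_{L^2(|y-a|\le3\ld)} .
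\end{equation}
From now on $U(t)$ is this bubble for $d(t)$. We fix an absolute constant $\vartheta\in(0,1/10)$, much smaller than the one above.

Let $p$ represent the circle of Theorem \ref{main1}. Let $B_j$ denote the disk $|y-p|<j$, and also the solid torus it generates. After an orthogonal transformation of $\mathbb S^2$ and a parabolic dilation, we may assume that $B_5$ lies in $\Omega\cap\{r>1\}$ and that the coordinate $f_*$ of $d_*$ satisfies
$$f_*(p)=0,\qquad c:=\db f_*(p)\ne0,\qquad |f_*|\le\vartheta/10\ \text{ on }B_4 .$$
On $B_5$ we freely use planar Sobolev inequalities. Our initial director $d_0$ is given by
\begin{equation}\label{init}
f_0=f_*+\chi(4|y-p|)\frac{\zeta_0}{y-p},\qquad 0<|\zeta_0|\le T_1^2 .
\end{equation}
It is smooth, and $|w|\le C$ at $t=0$. By \eqref{tauf}, $|\tau|\le C(1+|\nabla d_0|)$ on $B_1$, so $E(0)+D(0)\le C$. By \eqref{lip}, $\zeta(0)=\zeta_0+O(|\zeta_0|^2)$, and $a(0)-p$ and $b(0)$ are $O(|\zeta_0|)$.

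The letter $K$ denotes absolute constants. An absolute constant $\ve\le1/100$ will be chosen in Section 4. Put
$$\delta=\ve/100,\qquad q=1/(4\delta),\qquad \beta=1-2/q=1-8\delta,\qquad \sigma(t)=\ld(t)^{2-8\delta}.$$
Constants $C$ may depend on $\Omega,u_0,d_*,p,\ve$ and on the number $M$ below, but not on $T_1$ or $\zeta_0$. The symbol $o(1)$ refers to $T_1\to0$, uniformly in $\zeta_0$.

\begin{proposition}\label{apriori}
There is $M$ such that, for all small $T_1$, the solution with data \eqref{init} satisfies the following on $[0,T_1]$ for as long as it exists:
\begin{align}
&\sup_{B_4}|d-U|\le\vartheta,\qquad |a-p|+|b|\le\vartheta,\qquad \ld\le T_1^{1/2},\tag{H1}\\
&\|u\|_{L^4(\Omega)}+\|\nabla d\|_{L^4(\Omega\setminus B_1)}+\|u\|_{L^q(B_4)}+\|w\|_{L^q(B_4)}\le M,\tag{H2}\\
&\int_{(t-\ell)_+}^tD\le\ell^{1-\delta}\qquad\text{for }\sigma(t)\le\ell\le1,\tag{H3}\\
&\ld(s)+\ld(t)\ge|t-s|^{1+\ve}.\tag{H4}
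\end{align}
Moreover,
\begin{equation}\label{drift}
\Big|\zeta(t)-\zeta(0)-\frac{4ct}{|\log t|}\Big|\le\frac{2|c|t}{|\log t|}\qquad\text{whenever }\ld(t)\le t^{1-\ve}.
\end{equation}
\end{proposition}

The proof is by continuity, and ends in Section 4. For large $M$, (H1)--(H4) hold for a short time. We assume them on an interval $[0,t_1]\subset[0,T_1]$. We shall recover them with the right sides of (H1)--(H3) halved and that of (H4) doubled.

\begin{lemma}\label{static}
On $B_2$ we have
$$|d-U|\le C(\ld+|y-a|)^\beta,\qquad \|\nabla(d-U)\|_{L^q(B_2)}\le C .$$
On $B_2\cap\{|y-a|\ge\ld\}$ we have $|f|\le2$, and the same bounds hold for $f-f_U$.
\end{lemma}

\pf Translate so that $a=0$. By (H1), $|f|\le2$ on $B_4\cap\{|y|\ge\ld\}$, and $|1/f|\le5$ on $\{|y|\le4\ld\}$. On these sets $\db f$ and $\db(1/f)$, respectively, are $O(|w|)$. Subtracting Cauchy transforms, we write
$$f=\Theta_1+g_1,\qquad 1/f=\Theta_2+g_2,$$
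with $\Theta_i$ holomorphic, $\|\nabla g_i\|_{L^q}\le C$ and $|g_i|\le C|y|^\beta$. By Rouch\'e's theorem, $\Theta_2$ has exactly one zero $a'$, and $|a'|\le K\vartheta\ld$.

The holomorphic functions $\Phi_1=(y-a')\Theta_1$ and $\Phi_2=(y-a')/\Theta_2$ differ by $O(\ld^{1+\beta})$ on $\ld\le|y|\le4\ld$, and $|\Phi_2|$ is comparable to $\ld$. Split $\Phi_1=\Phi^++\Phi^-$, with $\Phi^+$ holomorphic in $B_4$ and $\Phi^-$ holomorphic for $|y|>\ld$ and zero at infinity. Then $\Phi^-$ is also the principal part of $\Phi_1-\Phi_2$. Therefore
$$|\Phi^-|\le C\ld^{2+\beta}/|y|\quad(|y|\ge2\ld),\qquad |\Phi^+-\Phi_2|\le C\ld^{1+\beta}\quad(|y|\le3\ld).$$
Since $|\Phi^+|\le C$, on $B_3$ we have $\Phi^+=\zeta'+b'(y-a')+O(|y-a'|^2)$.

Use the chart $f$ for $|y|\ge2\ld$, the chart $1/f$ for $|y|\le3\ld$, and Cauchy's estimates. This gives the assertions with $U'=U_{a',b',\zeta'}$ in place of $U$. The pair $(U',U')$ satisfies \eqref{orth}, so \eqref{lip} yields $|a-a'|+|\zeta-\zeta'|+\ld|b-b'|\le C\ld^{1+\beta}$. Hence $|U-U'|\le C\ld^\beta$ and $|\nabla(U-U')|\le C\ld^\beta\omega$. Finally, $\ld^\beta\|\omega\|_{L^q}\le C$.
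\endpf

In particular,
\begin{equation}\label{grad}
|\nabla d|\le C\omega+G\ \text{ on }B_2,\qquad \|G\|_{L^q(B_2)}\le C .
\end{equation}

\begin{lemma}\label{point}
We have
\begin{gather}
\|w\|_{H^1(B_1)}+\big\||\nabla d|\,w\big\|_{L^2(B_1)}\le CD^{1/2},\qquad D\le\ld^{-10\delta},\label{wH1}\\
|\dot a|+|\dot\zeta|+\ld|\dot b|+\|d_t\|\le C|\log\ld|^{1/2}D^{1/2}\le\ld^{-6\delta}.\label{speed}
\end{gather}
\end{lemma}

\pf Let $\nabla^T$ be the covariant derivative along $d$. Then $\nabla^T_rw-d\times\nabla^T_zw=\tau_0$. For compactly supported tangent fields $X$, integration by parts gives
$$\int|\nabla^T_rX-d\times\nabla^T_zX|^2dy=\int\big(|\nabla^TX|^2+J|X|^2\big)dy .$$
Apply this to a cutoff of $w$, and use \eqref{jac} and (H2). This proves the first part of \eqref{wH1}.

For $m=|\log\ld|$ we have $\|u\omega\|_{L^2(B_2)}\le C\ld^{-2/m}\|u\|_{L^m(B_2)}\le Cm^{1/2}D^{1/2}$. With \eqref{grad} and \eqref{lip}, this proves the first inequality in \eqref{speed}.

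It remains to bound $D$. Let $A_S$ be the Stokes operator. Since $\tau=0$ on $\pa\Omega$ for $t>0$,
\begin{align*}
\tfrac12\tfrac d{dt}\|\nabla u\|^2+\|A_Su\|^2&=-\int(u\cdot\nabla u+\tau\cdot\nabla d)\cdot A_Su,\\
\tfrac12\tfrac d{dt}\|\tau\|^2+\|\nabla\tau\|^2&=\int|\nabla d|^2|\tau|^2+2\pa_iu_j\,\pa_id\cdot\pa_j\tau-(\Delta u\cdot\nabla d)\cdot\tau .
\end{align*}
The function $|u|+|\nabla d|$ is at most $C/\ld$ plus a function bounded in $L^4(\Omega)$. So for any $\kappa>0$,
$$\|(|u|+|\nabla d|)\phi\|\le\kappa\|\nabla\phi\|+C_\kappa\ld^{-1}\|\phi\|.$$
Taking $\phi=\nabla u$ and $\phi=\tau$ gives $\dot D\le C\ld^{-2}D$.

By (H3) and the first inequality in \eqref{speed}, $\ld$ changes by a factor at most $2$ on $[(t-\sigma(t))_+,t]$. If $t\ge\ld(t)^2$, we obtain
$$D(t)\le C\ld^{-2}\int_{t-\ld^2}^tD\le C\ld^{-2}\sigma^{1-\delta}\le\ld^{-10\delta}.$$
Otherwise $D(t)\le CD(0)$.
\endpf

By \eqref{speed}, $\ld^{1+6\delta}$ is $2$-Lipschitz. Thus
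\begin{equation}\label{slow}
\ld(s)\le\ld(t)+2|t-s|^{1-6\delta},\qquad |\dot\sigma|\le1 .
\end{equation}
By (H4), the set $\{\ld\le\nu\}$ has diameter at most $(2\nu)^{1/(1+\ve)}$. So on any interval $I$ of length $\ell$,
\begin{equation}\label{ints}
\int_I|\log\ld|\le C\ell|\log\ell|,\qquad \int_I\ld^{-6\delta}\le C\ell^{1-7\delta},\qquad \int_I\ld^{-3/4}\le C .
\end{equation}
Hence $a$, $\zeta$ and $t\mapsto d(t)-d_*\in L^2$ are uniformly H\"older with exponent $1-7\delta$. Also
\begin{equation}\label{bhol}
|b(t)-b(s)|\le Ch^{1/2-7\delta}\qquad\text{if } |t-s|\le h\le T_1\text{ and }\ld(s),\ld(t)\le h^{1/2}.
\end{equation}
To see this, average $f(t)$ and $f(s)$ over $2h^{1/2}\le|y-a(s)|\le3h^{1/2}$. The terms $\zeta/(y-a)$ have mean zero there. So by Lemma \ref{static} the averages equal $b(t)$ and $b(s)$ up to $O(h^{\beta/2})$, and they differ by at most $Ch^{-1/2}\|d(t)-d(s)\|$.

We can now improve (H1). We have $|a-p|+|b|=o(1)$ and $\ld=o(T_1^{1/2})$. On a small fixed disk about $p$, Lemma \ref{static} gives $|d-U|\le\vartheta/2$. On the rest of $B_4$, $d$ is uniformly H\"older and $\|d-d_*\|=o(1)$. So there $d-d_*$ and $U-{\bf e}^3$ are uniformly $o(1)$, and again $|d-U|\le\vartheta/2$.

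\section{Control of the dissipation}

This section improves (H2) and (H3). At lengths much larger than $\ld$ the core of the ring has small capacity, and the system is nearly linear.

Choose smooth $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, $\chi_1=1$ on $B_{1/2}$ and $\chi_1\in C_c^\infty(B_1)$. Let $\eta$ be a fixed smooth function of $\log|y-a|/\log\ld$, with values in $[0,1]$, equal to $0$ for $|y-a|\le\ld^{1-\delta}$ and to $1$ for $|y-a|\ge\ld^{1-2\delta}$. By Hardy's inequality, \eqref{wH1} and \eqref{speed},
\begin{equation}\label{eta}
\|\nabla\eta\|\le C|\log\ld|^{-1/2},\qquad \|w\nabla\eta\|\le CD^{1/2},\qquad |\eta_t|\le C\ld^{-1-6\delta}.
\end{equation}
Put $W=\varrho\,\db f$ with $\varrho=4/(1+|f|^2)$, so that $|W|=|w|$. Define
$$\Xi=\big(u,\ \eta\chi_1W,\ A^{1/2}[\chi_2(d-d_*)]\big).$$
Here $A=1+A_S$ on the first component, and $A=1-\Delta$ with Dirichlet conditions on the other two. These operators act on axisymmetric fields. From \eqref{wH1}, \eqref{eta} and $\Delta d=\tau-|\nabla d|^2d$ we get
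\begin{equation}\label{XiH1}
\|A^{1/2}\Xi\|\le CD^{1/2},\qquad \|A^{1/2}\Xi(0)\|\le C_0,
\end{equation}
where $C_0$ denotes constants independent of $M$.

\begin{lemma}\label{source}
Let $g=\Xi_t+A\Xi$. For $\ld^{2-6\delta}\le\nu\le1$,
$$\|e^{-\nu A}g\|\le C\nu^{-1/2}\Big[1+\big(|\log\ld|^{-1/2}+\nu^{1/4}\big)D^{1/2}\Big].$$
\end{lemma}

\pf We test each component with $\psi=e^{-\nu A}\psi_0$, where $\|\psi_0\|=1$. Then $\|\nabla\psi\|\le C\nu^{-1/2}$, and on $B_2$
$$\|\psi\|_{L^\infty}\le C\nu^{-1/2},\qquad \|\psi\|_{L^4}\le C\nu^{-1/4},\qquad \|\nabla\psi\|_{L^4}\le C\nu^{-3/4}.$$
Put $m=20/\delta$, so that $u$ and $w$ are $O(D^{1/2})$ in $L^m(B_1)$.

\step1 The function $(\pa_t+A)[\chi_2(d-d_*)]$ is bounded in $L^2$, by (H2) and \eqref{grad}. This settles the third component.

\step2 For the first component we must bound $\int(u\otimes u+\nabla d\odot\nabla d):\nabla\psi$. The tensor $u\otimes u$ is bounded in $L^2$, and so is $\nabla d\odot\nabla d$ outside $B_1$. On $B_1$, since $\nabla\cdot\psi=0$,
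$$\nabla d\odot\nabla d:\nabla\psi=S:\nabla_y\psi-\tfrac12|\nabla d|^2\psi^r/r .$$
Here $S$ is the trace-free part of the planar tensor, and $|S|\le C|\nabla d||w|$. The last term contributes $O(\nu^{-1/2})$, and so does $G|w||\nabla\psi|$. What remains is at most
$$C\|\omega w\|_{L^{4/3}}\|\nabla\psi\|_{L^4}\le C\ld^{1/2-2/m}D^{1/2}\nu^{-3/4}\le C\ld^\delta D^{1/2}\nu^{-1/2}.$$

\step3 On $\mathcal O=B_1\cap\{|y-a|\ge\ld^{1-\delta}\}$, equation \eqref{feq} gives
$$W_t-\Delta_yW=\varrho\,\db N+\varrho_t\db f-\nabla\varrho\cdot\nabla\db f-\dv_y(\db f\,\nabla\varrho)=\dv_yF_1+F_0,$$
with $|F_1|\le CQ$ and $|F_0|\le C|\nabla d|(Q+|\nabla w|+|\tau|)$. By \eqref{grad} and H\"older's inequality,
$$\|Q\|_{L^2(\mathcal O)}\le C+C\ld^{\delta/2}D^{1/2},\qquad \int_{\mathcal O}|F_0||\psi|\le CD^{1/2}\big(\ld^\delta\nu^{-1/2}+\nu^{-1/4}\big).$$
Multiplication by $\eta$ creates further terms, which \eqref{eta} controls:
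\begin{align*}
\int(|\nabla W|+|F_1|)|\nabla\eta||\psi|&\le C|\log\ld|^{-1/2}D^{1/2}\nu^{-1/2},\\
\int|W||\nabla\eta||\nabla\psi|&\le CD^{1/2}\ld^{1/2-\delta}\nu^{-3/4}\le C\ld^{\delta/2}D^{1/2}\nu^{-1/2},\\
\int|W||\eta_t||\psi|&\le C\ld^{-1-6\delta}\ld^{3(1-2\delta)/2}\nu^{-1/2}\le C\nu^{-1/2}.
\end{align*}
The remaining terms come from $\chi_1$ and from $A+\Delta_y$. After moving any derivative off $W$, they are bounded by $C(1+\|Q\|_{L^2(\mathcal O)})\|\psi\|_{H^1}$.
\endpf

\begin{lemma}\label{improve}
For a suitable $M$ and small $T_1$, {\rm(H2)} and {\rm(H3)} hold with their right sides halved.
\end{lemma}

\pf \step1 Fix a small $\theta>0$. Below, $o(1)$ may depend on $\theta$. Let $\theta\sigma(t)\le\nu\le1$. By \eqref{slow}, $t-s+\nu\ge\theta\sigma(s)$ for $s\le t$. So Lemma \ref{source} applies in Duhamel's formula, and
$$\|A^{1/2}e^{-\nu A}\Xi(t)\|\le C_0+C\int_0^t\frac{1+\big(o(1)+(t-s+\nu)^{1/4}\big)D(s)^{1/2}}{t-s+\nu}\,ds .$$
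Split the integral dyadically. By (H3), $\int_{(t-\ell)_+}^tD^{1/2}\le\ell^{1-\delta/2}$ for $\ell\ge\sigma(t)$. Also $\log(1+t/\nu)\le C(T_1/\nu)^{\delta/2}$. Hence
\begin{equation}\label{low}
\|A^{1/2}e^{-\nu A}\Xi(t)\|\le C_0+o(1)\nu^{-\delta/2}.
\end{equation}

\step2 By the spectral theorem,
$$\|A^{\beta/2}\Xi\|\le C_0\int_0^1\nu^{4\delta-1}\|A^{1/2}e^{-\nu A}\Xi\|\,d\nu .$$
Use \eqref{low} for $\nu\ge\sigma$, and \eqref{XiH1} and \eqref{wH1} for $\nu\le\sigma$. Since $\sigma^{4\delta}\ld^{-5\delta}=o(1)$, we get $\|A^{\beta/2}\Xi\|\le C_0+o(1)$.

Now $H^\beta$ embeds in $L^4(\Omega)$ and, for axisymmetric functions, in $L^q(B_4)$. The part of $w$ in $\{\eta<1\}$ has $L^q$ norm at most $C\ld^{(1-2\delta)(2/q-2/m)}D^{1/2}=o(1)$. So the left side of (H2) is at most $C_0+o(1)$, and we take $M\ge4C_0$.

\step3 By \eqref{jac},
$$2E=\|\Xi\|^2+\int(1-\eta^2)|w|^2+\mathcal R,\qquad \mathcal R=2\int\chi_1^2J+\int\chi_2^2|\nabla d|^2-\|A^{1/2}[\chi_2(d-d_*)]\|^2 .$$
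After integration by parts, the sum of the last two terms of $\mathcal R$ contains no derivatives of $d$. With \eqref{jac} this gives $|\dot{\mathcal R}|\le C\|d_t\|$. Moreover, $0\le\int(1-\eta^2)|w|^2\le\ld^{2-5\delta}D$.

It suffices to treat $\sigma(t)\le\ell\le\max(t,\sigma(t))$, so that $\ell=o(1)$. If $t\ge2\ell$, use (H3) to choose $s\in[t-2\ell,t-\ell]$ with $D(s)\le2\ell^{-\delta}$. Otherwise take $s=0$, for which the same bound holds. On $[s,t]$ we have $\sigma\le3\ell$. Put $\nu=3\theta\ell$. The energy identity gives
\begin{align*}
2\int_s^t(D-1)\le{}&\big(\|\Xi(s)\|^2-\|e^{-\nu A}\Xi(s)\|^2\big)+\ld(s)^{2-5\delta}D(s)+C\int_s^t\|d_t\|\\
&+2\int_s^t\Big(\|A^{1/2}e^{-\nu A}\Xi\|^2-\langle g,e^{-2\nu A}\Xi\rangle\Big).
\end{align*}
The first term is at most $C\nu D(s)\le C\theta\ell^{1-\delta}$, and the second is $o(1)\ell^{1-\delta}$. By \eqref{speed}, \eqref{ints} and (H3), the third is at most $C\ell^{1-\delta/2}|\log\ell|^{1/2}$.

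For the last term, write $e^{-2\nu A}=e^{-2A}+2\int_\nu^1Ae^{-2\nu'A}d\nu'$. Lemma \ref{source} and \eqref{low} give
$$|\langle g,e^{-2\nu A}\Xi\rangle|\le CD^{1/2}\Big(1+\int_\nu^1\big(1+o(1)\nu'^{-\delta/2}\big)\frac{d\nu'}{\nu'}\Big)=o(1)\ell^{-\delta/2}D^{1/2}.$$
So by \eqref{low} and (H3), the last term is $o(1)\ell^{1-\delta}$. Altogether $\int_s^tD\le(C\theta+o(1))\ell^{1-\delta}$, with $C$ independent of $\theta$. Choose $\theta$ and then $T_1$.
\endpf

\section{The motion of the scale}

We now improve (H4) and prove \eqref{drift}. Fix $t_0\in(0,t_1]$, and put $a_0=a(t_0)$ and $\ell_0=\ld(t_0)^{1/(1-\ve)}$. Throughout this section $\ell_0\le\ell\le t_0$. By \eqref{slow},
\begin{equation}\label{upper}
\ld(s)\le C(\ell_0+t_0-s)^{1-\ve}\qquad(s\le t_0).
\end{equation}
Put
$$I=[t_0-\ell,t_0],\qquad L=|\log\ell|,\qquad \rho^2=\ell^{1+8\ve}.$$
Let $\phi_\rho(y)=-\chi'(|y|/\rho)/(2\pi\rho|y|)$, a radial probability density, and define
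$$c_\rho(t)=\int\phi_\rho(y-a_0)\,\db f(y,t)\,dy .$$
We compute $c_\rho$ twice, from inside and from outside.

Divide $I$ into equal intervals $I_j=[s_j,s_j+h]$, with $\ell^{1+6\ve}\le h\le2\ell^{1+6\ve}$. Call $I_j$ \emph{good} if $\ld\ge\ell^{1+3\ve}$ on it. By (H4), the other intervals lie in one interval of length $C\ell^{1+3\ve/2}$. By \eqref{speed} and \eqref{ints},
\begin{equation}\label{bad}
\sum_{I_j\text{ not good}}\osc_{I_j}\zeta\le\ell^{1+\ve}.
\end{equation}

\begin{lemma}\label{inner}
If $I_j$ is good and $t\in I_j$, then
$$\Big|L\big(\zeta(t)-\zeta(s_j)\big)-4\int_{s_j}^tc_\rho\Big|\le12\ve L|\zeta(t)-\zeta(s_j)|+Ch\ell^{\ve/2}.$$
\end{lemma}

\pf \step1 We freeze the bubble. On $I_j$, both $D^{1/2}$ and the quantities in \eqref{speed} are at most $\ell^{-7\delta}$. So $a$ and $\zeta$ vary by at most $\varpi:=h\ell^{-7\delta}\le\ell^{2\ve}\ld$. Put $b_j=b(s_j)$, $V(t)=U_{a(t),b_j,\zeta(t)}$ and $U_j=V(s_j)$. On the disk $|y-a(s_j)|\le3\rho$, Lemma \ref{static} and \eqref{bhol} give
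\begin{equation}\label{frozen}
|d-V|\le Ch^{1/2-7\delta},\qquad |d-U_j|+\|\nabla(d-U_j)\|_{L^2}\le C\ell^{2\ve}.
\end{equation}
Rotate the sphere by using the coordinate $F=(f-b_j)/(1+\bar b_jf)$. Then $V$ becomes $\xi/(y-\tilde a)$, where
$$\xi=\zeta/(1+|b_j|^2),\qquad \tilde a=a-\bar b_j\xi .$$
Take $\tilde a(s_j)$ as origin, and put $\Lambda=|\xi(s_j)|$ and $\Delta\xi=\xi(t)-\xi(s_j)$. The difference $V(t)-U_j$ equals its linearization in $(\Delta\xi,\tilde a(t))$, up to $O(\varpi^2(\Lambda+|y|)^{-2})$. Note that $\varpi^2/\Lambda\le Ch\ell^\ve$.

All integrals below are planar. By (H2), the means of $|u|$ and $|w|$ over any disk in $B_4$ of radius at least $\rho':=\ell^\ve\Lambda$ are $O(\ell^{-9\delta})$.

\step2 The form $\alpha=dF/(1+|F|^2)^2$ is smooth on the whole sphere. We extend it smoothly to act on vectors of $\R^3$. With $Y=\db F/(1+|F|^2)^2$, formula \eqref{tauf} becomes
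$$\alpha_d(\tau_0)=4\pa Y+\frac{8F|\db F|^2}{(1+|F|^2)^3}.$$
Test this with $Z=\varphi/\bar y$, where $\varphi=\chi(|y|/\rho)-\chi(|y|/\rho')$. We have $\pa Z=\pi(\phi_{\rho'}-\phi_\rho)$, and the quadratic term contributes at most $C\int|w|^2|Z|\le C\rho^{1/2}$.

On the support of $\phi_{\rho'}$ we have $|1/F|\le C\ell^\ve$, so $|Y|\le C\ell^{2\ve}|w|$. On the support of $\phi_\rho$ we have $Y=(1+O(\ell^{2\ve}))\db f/(1+|b_j|^2)$. Moving the center of $\phi_\rho$ to $a_0$ costs $O(\ell^{1-\ve-9\delta}/\rho)$.

By \eqref{frozen} we may also replace $\alpha_d$ by $\alpha_{U_j}$, and then $\hat u\cdot\nabla d$ by $\hat u\cdot\nabla U_j$ in $\tau_0=d_t+\hat u\cdot\nabla d$. The errors are at most $C\ell^{2\ve}(\|\tau_0\|_{L^2}\|Z\|_{L^2}+\|\hat uZ\|_{L^2})\le C\ell^\ve$. Thus
\begin{equation}\label{tested}
\frac d{dt}\int\alpha_{U_j}(d)\,Z+\int\alpha_{U_j}(\hat u\cdot\nabla U_j)\,Z=\frac{4\pi c_\rho}{1+|b_j|^2}+O(\ell^\ve).
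\end{equation}

Integrate the first term from $s_j$ to $t$, and replace $d$ by $V$. This costs $C\rho h^{1/2-7\delta}\le Ch\ell^{\ve/2}$. The term linear in $\tilde a(t)$ vanishes on integration in the angle. The result is
\begin{equation}\label{timeterm}
\Delta\xi\int\frac{|y|^2\varphi}{(|y|^2+\Lambda^2)^2}+O(h\ell^{\ve/2})=2\pi\Delta\xi\Big(\log\frac\rho\Lambda+O(1)\Big)+O(h\ell^{\ve/2}).
\end{equation}
With $y^\perp=iy$, the second term of \eqref{tested} equals
$$-\xi(s_j)\int\frac{\hat u\cdot y+i\,\hat u\cdot y^\perp}{(|y|^2+\Lambda^2)^2}\,\varphi .$$
Since $\dv_y\hat u$ is bounded in $L^q$, the divergence theorem shows that $\hat u\cdot y$ contributes $O(\Lambda^\beta)$. The gradient field ${\bf e}^r/r$ has no circulation. So, up to $O(\ell^\ve)$, the term is a constant of modulus $1/4$ times
$$\mathcal C(t)=\int\chi^\sharp e\,\frac{u\cdot y^\perp}\Lambda,\qquad e=\frac{4\Lambda^2}{(|y|^2+\Lambda^2)^2},\quad \chi^\sharp=\chi(\ell^{4\ve}|y|/\Lambda).$$

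\step3 We bound the circulation $\mathcal C$ by the fluid equation. The equation $-\Delta_y\psi+e\psi=e\,y^\perp/\Lambda$ has a smooth solution $\psi=\Psi(|y|/\Lambda)\,y^\perp/|y|$ with
$$|\Psi(x)|+(1+x)|\Psi'(x)|\le K(1+x)^{-1/2}.$$
Indeed, $\Psi$ must satisfy
$$-\Psi''-\frac{\Psi'}x+\frac\Psi{x^2}+\frac{4\Psi}{(1+x^2)^2}=\frac{4x}{(1+x^2)^2}.$$
The potential is positive, so the homogeneous solution regular at $0$ grows like $x$ at infinity. Another one decays like $1/x$, and variation of constants gives $\Psi=O(x^{-1}\log x)$.

The field $\psi^\sharp=\chi^\sharp\psi$ has zero planar divergence and is supported in a disk of radius $C\ell^{1-5\ve}$. Testing \eqref{mer} with it gives
$$\frac d{dt}\int u\cdot\psi^\sharp-\int u\cdot\Delta_y\psi^\sharp+\int\tau\cdot(\psi^\sharp\cdot\nabla d)=O(\ell^{1/2}).$$
In the last integral, replace $\nabla d$ by $\nabla U_j$, write $\tau=d_t+u\cdot\nabla d$, and replace $\nabla d$ once more. By \eqref{frozen} the error is $O(\ell^\ve)$. The commutator of $\Delta_y$ with $\chi^\sharp$ also contributes $O(\ell^{2\ve-9\delta})=O(\ell^\ve)$. Since $\pa_iU_j\cdot\pa_kU_j=e\,\delta_{ik}$, we obtain
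$$\mathcal C=-\frac d{dt}\int\big(u\cdot\psi^\sharp+d\cdot(\psi^\sharp\cdot\nabla U_j)\big)+O(\ell^\ve).$$
Integrate in time. We have $|\int u\cdot\psi^\sharp|\le Ch\ell^\ve$, and we replace $d$ by $V$ as before. The term linear in $\tilde a(t)$ vanishes, because $\int e\psi^\sharp=0$. The term linear in $\Delta\xi$ is at most $C|\Delta\xi|\int\Lambda(\Lambda+|y|)^{-3}$. Therefore
$$\Big|\int_{s_j}^t\mathcal C\Big|\le C|\Delta\xi|+Ch\ell^{\ve/2}.$$
Combine this with \eqref{tested} and \eqref{timeterm}. The lemma follows, since $|2\log(\rho/\Lambda)-L|\le10\ve L+C$ and $L$ is large.
\endpf

Let $\mathcal G_\nu$ be the planar heat kernel, and put $k(\nu)=4\pi(\phi_\rho*\mathcal G_\nu)(0)\ge0$. For $n=0,1$,
\begin{equation}\label{kernel}
|k^{(n)}(\nu)|\le K(\nu+\rho^2)^{-1-n},\qquad |(k-1/\nu)^{(n)}|\le K\rho^2\nu^{-2-n}.
\end{equation}

\begin{lemma}\label{outer}
There is a number $H=c+o(1)$, depending on $t_0$ but not on $\ell$, such that for $t\in I$
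$$4c_\rho(t)=4H-\int_0^tk(t-s)\dot\zeta(s)\,ds+O(\ell^{1/4}).$$
\end{lemma}

\pf Remove the bubble by setting $f^o=b+(1-\chi_\ld)(f-f_U)$, where $\chi_\ld=\chi(|y-a|/\ld)$. By \eqref{feq},
\begin{align*}
f^o_t-\Delta_yf^o={}&-\frac{\dot\zeta}{y-a}+\chi_\ld\Big(\dot b+\frac{\dot\zeta}{y-a}\Big)+(1-\chi_\ld)\Big(N-\frac{\zeta\dot a}{(y-a)^2}\Big)\\
&+(\Delta_y\chi_\ld-\pa_t\chi_\ld)(f-f_U)+2\nabla\chi_\ld\cdot\nabla(f-f_U).
\end{align*}
Split $N$ according to \eqref{grad}, and use Lemma \ref{static} and \eqref{speed}. We find that $X=\db(\chi_1f^o)$ solves, in the plane,
$$X_t-\Delta_yX=-\pi\dot\zeta\,\delta_{a(t)}-\dot\zeta\,\frac{\db\chi_1}{y-a}+\db(e_1+e_2),\qquad \|e_1\|_{L^1}\le C\ld^\beta,\quad \|e_2\|_{L^{q/2}}\le C .$$
For $t\in I$, $X=\db f$ on the support of $\phi_\rho(\cdot-a_0)$. By \eqref{init}, $X(0)=X_0+X_0'$, where $X_0$ is bounded in $C^1$, $X_0(p)=c$, and $\|X'_0\|_{L^1}\le C\ld(0)^{1+\beta}$. We treat the terms in Duhamel's formula in three groups.

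First, $X_0$, $e_2$ and the source containing $\db\chi_1$ produce a function that equals $c$ at $(p,0)$. Near $p$ it is uniformly H\"older of exponent $1/2$ in the parabolic metric. Its contribution to $c_\rho(t)$ is therefore its value at $(a_0,t_0)$, up to $O(\ell^{1/4})$. That value is $c+o(1)$, and we include it in $H$.

Second, the source $-\pi\dot\zeta\,\delta_{a_0}$ contributes exactly $-\frac14\int_0^tk(t-s)\dot\zeta\,ds$.

Third, $\delta_{a(s)}-\delta_{a_0}$ is the divergence of a vector measure of mass $|a(s)-a_0|$. So the remaining source $\db e_1-\pi\dot\zeta(\delta_{a(s)}-\delta_{a_0})$ is the divergence of a vector measure ${\bf m}(s)$. By \eqref{upper}, \eqref{speed} and \eqref{ints}, its mass satisfies
$$\int_{(t_0-\nu)_+}^{t_0}|{\bf m}(s)|\,ds\le C\nu^{2-2\ve}\qquad(\nu\ge\ell_0).$$
Include in $H$ the value at $(a_0,t_0)$ produced by the times $s\le t_0-\ell_0$. A dyadic range $t_0-s\approx\nu$ contributes $O(\nu^{1/2-2\ve})$ to it, so this value is $o(1)$. The times $s\ge t_0-2\ell$ contribute $O(\ell^{1/2-2\ve})$ to $H$, and $O(\ell^{2-2\ve}\rho^{-3})=O(\ell^{1/2-14\ve})$ to $c_\rho(t)$. For a dyadic range with $\nu\ge2\ell$, the contributions to $H$ and to $c_\rho(t)$ differ by $O(\nu^{2-2\ve}\ell^{1/2}\nu^{-2})$. These errors sum to $O(\ell^{1/4})$.

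Finally, $X_0'$ has mass $O(t_0^{2-3\ve})$ by \eqref{upper}. It is handled like the third group, with $\mathcal G$ in place of $\nabla\mathcal G$.
\endpf

\noindent{\bf End of the proof of Proposition \ref{apriori}.}\quad Define
$$R(\ell)=4H-\int_0^{t_0-\ell}\frac{\dot\zeta(s)}{t_0-s}\,ds,\qquad v(\ell)=\frac{|R(\ell)|}{|\log\ell|},\qquad \mu(\ell)=\frac1\ell\osc_{[(t_0-\ell)_+,t_0]}\zeta .$$
The last definition makes sense for all $\ell>0$. Put $\mathcal V=\sum_j\osc_{I_j}\zeta$ and $\mathcal S=\sum_{n\ge1}2^{-n}\mu(2^n\ell)$. We repeatedly use that, on any interval, $|\int\kappa\dot\zeta|\le(\sup|\kappa|+\operatorname{var}\kappa)\osc\zeta$.

\step1 We claim that
\begin{equation}\label{memory}
\sum_j\sup_{t\in I_j}\Big|\int_{s_j}^t\big(4c_\rho-R(\ell)\big)\Big|\le K\ve L(\mathcal V+\ell\mathcal S)+C\ell^{5/4}.
\end{equation}
By Lemma \ref{outer}, the integrand at time $t'$ is, up to $O(\ell^{1/4})$,
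$$-\int_{t_0-\ell}^{t'}k(t'-s)\dot\zeta\,ds-\int_0^{t_0-\ell}\Big(k(t'-s)-\frac1{t_0-s}\Big)\dot\zeta\,ds .$$
In the first term, integrate in $t'$ first. By \eqref{kernel}, the resulting kernel on $s\in I_i$ has supremum and variation at most $K\log(1+h/\rho^2)$ if $j-i\le1$, and at most $K/(j-i)$ otherwise. Summing over $j$ gives $K\ve L\osc_{I_i}\zeta$.

In the second term, the range $\ell\le t_0-s\le2\ell$ gives at most $K\ell\mu(2\ell)/(t'-t_0+\ell+\rho^2)$. Its integral over $I$ is at most $K\ve L\,\ell\mu(2\ell)$. For $n\ge2$, the range $2^{n-1}\ell\le t_0-s\le2^n\ell$ gives at most $K2^{-n}\mu(2^n\ell)$. Since $\ve L\ge1$, \eqref{memory} follows.

\step2 Let
$$\mathcal E=\sum_j\sup_{t\in I_j}\big|\zeta(t)-\zeta(s_j)-(t-s_j)R(\ell)/L\big| .$$
Lemma \ref{inner}, \eqref{bad} and \eqref{memory} give $\mathcal E\le K\ve(\mathcal V+\ell\mathcal S+\ell v)+C\ell^{1+\ve/2}$. Also $\mathcal V\le2\ell v+2\mathcal E$. For small $\ve$ we can absorb $\mathcal V$, and we get
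\begin{equation}\label{affine}
\sup_{t\in I}\Big|\zeta(t)-\zeta(t_0-\ell)-(t-t_0+\ell)\frac{R(\ell)}L\Big|\le K\ve\ell\big(v(\ell)+\mathcal S\big)+C\ell^{1+\ve/2}.
\end{equation}

\step3 We show that, for $\ve$ below an absolute constant and $\ell_0\le\ell\le t_0$,
\begin{equation}\label{ind}
\text{the left side of \eqref{affine} is at most }\tfrac14\ell v(\ell),\qquad |R(\ell)|\ge|c|\,|\log\ell|^{-K}.
\end{equation}
The first assertion implies $\mu(\ell)\le2v(\ell)$. For $\ell=t_0$ we have $R=4H$ and $\mathcal S\le\mu(t_0)$. So $\mathcal S$ can be absorbed in \eqref{affine}, and \eqref{ind} holds.

Suppose \eqref{ind} holds at the scales $\ell^i=2^{-i}t_0$ for $i<n$. For these $i$ and $\ell\in[\ell^{i+1},\ell^i]$,
$$|R(\ell)-R(\ell^i)|\le K\mu(\ell^i)\le\frac{K|R(\ell^i)|}{|\log\ell^i|}.$$
Multiplying these estimates gives the lower bound for $|R|$ down to $\ell^n$, with an absolute exponent independent of $n$. They also show that $v$ changes by a factor $1+o(1)$ over each dyadic range. Hence $\mathcal S\le Kv(\ell)$ and $\ell^{\ve/2}=o(v(\ell))$ for $\ell\in[\ell^n,\ell^{n-1}]$. Now \eqref{affine} gives \eqref{ind} on this range, provided $K\ve$ is small. This fixes $\ve$ and completes the induction.

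\step4 Let $0\le s<t_0$ and $\ell=t_0-s$. If $\ell<\ell_0$, then $\ld(t_0)>\ell^{1-\ve}$. Otherwise \eqref{ind} gives
$$|\zeta(t_0)-\zeta(s)|\ge\tfrac34|c|\,\ell\,|\log\ell|^{-K-1}.$$
In both cases $\ld(s)+\ld(t_0)\ge2\ell^{1+\ve}$. All four hypotheses are now improved, so they hold on $[0,T_1]$ for as long as the solution exists. Taking $\ell=t_0$ in \eqref{ind} gives \eqref{drift}.
\endpf

\section{Proof of main theorems}

Fix $T_1$ as in Proposition \ref{apriori}. We say that $\zeta_0$ \emph{survives} if the solution exists on all of $[0,T_1]$. By (H2), \eqref{grad} and Lemma \ref{local}, a solution can end at a time $T\le T_1$ only if $\zeta(t)\to0$ as $t\uparrow T$. In that case \eqref{drift} gives
\begin{equation}\label{hit}
\Big|\zeta(0)+\frac{4cT}{|\log T|}\Big|\le\frac{2|c|T}{|\log T|}.
\end{equation}
Since $|\zeta(0)|\le2T_1^2$, this forces $T<T_1$. It also shows that every small positive multiple of $c$ survives.

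\begin{lemma}\label{limit}
Let $\zeta_0^n$ survive and converge to $\zeta_0$, possibly zero. Along a subsequence, the solutions converge to a weak solution $(u,d)$ on $[0,T_1]$ with the data \eqref{init}, and $(a^n,\zeta^n)\to(a,\zeta)$ uniformly. Suppose $\zeta(T)=0$. Then:
\begin{itemize}
\item[(a)] $(u,d)$ is classical for $0<t\ne T$, $u\in C([0,T_1];L^2)$ and $P\in L^2_{x,t}$;
\item[(b)] $\|u(T)\|_{L^4}+\|\nabla d(T)\|_{L^4}\le C$;
\item[(c)] \eqref{conc} holds for the circle $\Gamma$ through $a(T)$, and $E(t)\to E(T)+8\pi^2r_\Gamma$ as $t\to T$.
\end{itemize}
\end{lemma}

\pf The uniform convergence follows from the H\"older bounds of Section 2. By (H4), $\zeta$ has at most one zero $T$. Away from $T$, $u^n$ and $\nabla d^n$ are bounded in $L^4$. So Lemma \ref{local} gives locally smooth convergence for $0<t\ne T$, and the limit inherits the estimates of Section 2.

By \eqref{grad} and \eqref{wH1},
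$$\|u\cdot\nabla u+\tau\cdot\nabla d\|_{L^{6/5}}\le C\ld^{-1/3-5\delta},$$
which is bounded in $L^2_t$ by \eqref{ints}. Likewise $d_t$ and $\tau$ are bounded in $L^2_{x,t}$. Thus $u^n$ and $d^n$ are equicontinuous in time in weak topologies, and the limit solves \eqref{lc} in distributions across $T$. The bound on the force gives $u\in C([0,T_1];L^2)$. It also gives $\nabla P\in L^2_tL^{6/5}_x$, hence $P\in L^2_{x,t}$. Here we use the Riesz transforms on $\R^3$, and $L^2_tL^{6/5}_x$ maximal regularity for the Stokes system \cite{gs} in bounded domains. This proves (a).

As $t\to T$, $\nabla U\to0$ away from $a(T)$, while $\nabla(d-U)$ stays bounded in $L^q(B_2)$. With (H2) this proves (b).

Let $\phi$ be a smooth cutoff that vanishes near $\Gamma$ and equals one outside a slightly larger neighborhood. For $t$ near $T$, $\phi(d-d_*)$ solves a heat equation with source bounded in $L^2$, so it is continuous in $H^1$. Near $\Gamma$, the $L^q$ bound prevents $\nabla(d-U)$ from concentrating. Finally, $\frac12|\nabla U|^2dy\rightharpoonup4\pi\delta_{a(T)}$. This proves (c).
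\endpf

\noindent{\bf Proof of Theorem \ref{main2}.}\quad Take the given director as $d_*$, and choose any $p$ off the axis with $\nabla d_*(p)\ne0$. Apply Lemma \ref{limit} with $\zeta_0^n=c/n$. We get a weak solution with data $(u_0,d_*)$ that is classical for $t>0$. As $t\downarrow0$ its energy concentrates on the circle through $p$, and
\begin{equation}\label{jump}
E(0+)=E(0)+8\pi^2r_p .
\end{equation}
Different points $p$ give solutions that differ for arbitrarily small times. These points fill an open set, so uncountably many of the lifespans have a common positive lower bound.
\endpf

\noindent{\bf Proof of Theorem \ref{main1}.}

\step1 Choose the dilation in Section 2 so that $B_1$ corresponds to a subset of the $\kappa$-neighborhood. As $\zeta_0\to0$, we have $\|\nabla(d_0-d_*)\|^2\to16\pi^2r_p$. Fix a small $\ld_0\le T_1^2$, and consider the data with $|\zeta_0|=\ld_0$.

The surviving points form a nonempty open subset of this circle. Suppose all points survive. Then $\zeta$ is a continuous, nowhere vanishing function of $(\zeta_0,t)$. At $t=0$ it has winding number one. At $t=T_1$, estimate \eqref{drift} applies by \eqref{slow}, and gives $\operatorname{Re}(\bar c\zeta)>0$. So the winding number there is zero, a contradiction.

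Hence some $\zeta_0$ does not survive but is a limit of surviving points. Let $d_0$ be the corresponding director and $T<T_1$ its blowup time.

\step2 Let $(u^+,d^+)$ be the limit given by Lemma \ref{limit}. By continuous dependence it is the classical solution on $[0,T)$, so $\zeta(T)=0$. On each side of $T$ it satisfies \eqref{ei} and \eqref{lei} with equality. The flux in \eqref{lei} is integrable in space and time. By Lemma \ref{limit}, the energy and its density have the same limits from both sides of $T$. So both identities hold across $T$. Since $E(T)<E(T-)$, the solution is suitable. This proves (i).

\step3 Let $(u^-,d^-)$ equal $(u^+,d^+)$ on $[0,T]$, and continue it from time $T$ by Lemma \ref{local}. By Lemma \ref{limit}(b), its lifespan is bounded below independently of $T_1$. So it reaches $T_1$, if $T_1$ was chosen small.

It is a weak solution by weak continuity at $T$, and $P\in L^2_{x,t}$ as before. Its energy density is continuous in $L^1$ from the right at $T$. So the left side of \eqref{lei} minus the right side equals $-4\pi\mathcal H^1|_\Gamma\otimes\delta_T\le0$. This proves (ii).

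\step4 The $L^4$ bounds in (iii) come from (H2) and Lemma \ref{local}. Let $\psi\in C_c^\infty(B_1)$ be axisymmetric and solenoidal, with $\psi^r(a(T))\ne0$. Test the two momentum equations with $\psi$ and subtract. As $t\downarrow T$, only the stress of the conformal map $U$ remains. Therefore
$$\frac d{dt}\int(u^+-u^-)\cdot\psi\ \longrightarrow\ 8\pi^2r_\Gamma\,\dv_y\psi(a(T))=-8\pi^2\psi^r(a(T))\ne0,$$
which proves (iii).

\step5 Fix $s_0\in(T,T_1)$. The pair $(u^-,d^-)(s_0)$ is admissible. Since $\|d^-(s_0)-d_*\|=o(1)$ and $a(T)-p=o(1)$, the map $d^-(s_0)$ is not constant on $B_1\cap\{r<r_\Gamma\}$. Follow $(u^-,d^-)$ up to $s_0$. Then continue with the solutions of Theorem \ref{main2} that concentrate at points of this set. By \eqref{jump}, each of them gains less energy at time $s_0$ than the amount $8\pi^2r_\Gamma$ lost at time $T$. So all of them satisfy \eqref{ei} with $s=0$. This proves (iv).
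\endpf

\end{document}
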